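\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\n}{\nabla}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\BH}[3]{\dot B^{#1}_{#2,#3}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bS}{\overline{S}{}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dig}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\begin{document}

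\title[Viscous conservation laws in the $L^p$ framework]{A short proof of global existence for viscous systems of conservation laws in the \texorpdfstring{$L^p$}{Lp} framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-P. Adogbo recently proved that a class of partially diffusive hyperbolic systems is globally well posed near a constant state, when the low frequencies of the data are measured in $L^2$ and the high frequencies in $L^p$. We give a short, self-contained proof of his main theorem in its full range of exponents. One contraction, carried out directly in $L^p$-based spaces, yields both existence and uniqueness. It requires no earlier local theory, and the global bound requires no Lyapunov functional. The same estimates, combined with Schauder's theorem, also give his variant for large $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. We study the Cauchy problem in $\R_+\times\R^d$ for the system
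\begin{equation}\tag{\textbf{E}}\label{E}
S^0(U)\pt U+\sum_{\alpha=1}^d S^\alpha(U)\partial_\alpha U-\sum_{\alpha,\beta=1}^d\partial_\alpha\bigl(Y^{\alpha\beta}(U)\partial_\beta U\bigr)=f(U,\n U),
\end{equation}
for data close to a constant state $\overline U\in\R^n=\R^{n_1}\times\R^{n_2}$. The coefficients are real, are smooth near $\overline U$, and have the following structure.
\begin{itemize}
\item[(\textbf{H1})] Each $S^\alpha(U)$ is symmetric.
\item[(\textbf{H2})] $Y^{\alpha\beta}=\diag(0_{n_1},Z^{\alpha\beta})$, and $Z(\xi):=\sum_{\alpha,\beta} Z^{\alpha\beta}(\overline U)\xi_\alpha\xi_\beta$ is symmetric positive definite for $\xi\ne0$.
\item[(\textbf{H3})] $S^0=\diag(S^0_{11},S^0_{22})$ is symmetric positive definite.
\end{itemize}
Thus diffusion acts only on the last $n_2$ components, as in the compressible Navier--Stokes--Fourier system.

Small global solutions in Sobolev spaces were constructed by Kawashima \cite{Kaw}, under the coupling condition now called the Shizuta--Kawashima, or (SK), condition \cite{SK}. Beauchard and Zuazua \cite{BZ} related (SK) to Kalman's rank criterion and derived explicit Lyapunov functionals from it. Adogbo and Danchin developed the local \cite{ADloc} and global \cite{ADglob} theory of \eqref{E} in Besov spaces built on $L^2$. Their treatment of high frequencies rests on a \emph{parabolic mode}, which generalizes the effective velocity of Hoff \cite{Hoff} and Haspot \cite{Has}.

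Global solutions with high frequencies in $L^p$ were obtained for the compressible Navier--Stokes equations in \cite{CD,CMZ,Has,DH} (see also \cite{Dan,GSY}), and for partially dissipative systems in \cite{CBD}. For System \eqref{E} the result is due to Adogbo \cite{Ado}, whose proof is the only one we know of. He establishes a priori estimates with a Beauchard--Zuazua functional and the parabolic mode. He then truncates the data in space and frequency, applies the existence theorem and the continuation criterion of \cite{ADloc}, and passes to the limit by compactness. Uniqueness is proved separately.

The purpose of this paper is to prove the same result more simply. There are four changes.
\begin{enumerate}
\item The solution is constructed directly in $L^p$-based spaces, by a contraction that also gives uniqueness. Duhamel's formula shows afterwards that its low frequencies lie in $L^2$. This replaces the approximate solutions, the results of \cite{ADloc} and the nonlinear compactness argument.
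\item The linear decay at low frequencies follows from the energy identity for an ordinary differential equation on a unit time interval (Lemma \ref{lem:decay}). No Lyapunov functional or Kalman criterion is needed.
\item After division by $S^0(U)$, the nonlinear terms contain no time derivative and have only three shapes, so that one lemma handles them all. The range of exponents comes from a single H\"older inequality.
\item The theorem involves a small norm and a possibly large one. We add them with a small weight on the second, so that only a small-data problem remains.
\end{enumerate}

At high frequencies we keep the argument of \cite{ADglob,Ado}. The product law \eqref{eq:prod2} is also in \cite{Ado}, and laws of this kind are used in \cite{DH}; only its proof is different here. Deducing decay from observability on a finite interval is a classical idea of control theory \cite{Har}. Bounding an iteration in a strong norm and contracting in a weak one is equally classical \cite{Maj,Dan}. From Littlewood--Paley theory we use only Bernstein's inequalities. The other tools are standard \cite{BCD}, and are proved in Appendix \ref{app} in the form we need.

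\section{Hypotheses, methods and main results}

\subsection{Reduction of the problem}
Put $V=(V^1,V^2):=U-\overline U$. A bar denotes evaluation at $\overline U$. Let $S(\xi):=\sum_\alpha\bS^\alpha\xi_\alpha$, with blocks $S_{ik}(\xi)$, and $Y(\xi):=\diag(0,Z(\xi))$. The remaining hypotheses of \cite{Ado} are as follows.
\begin{itemize}
\item[(\textbf{H4})] $(S^0_{11}(U))^{-1}S^\alpha_{11}(U)=P^{-1}H^\alpha(U)P$ for all $\alpha$, with $P$ real and $H^\alpha(U)$ real diagonal.
\item[(\textbf{H5})] $P$ does not depend on $U$.
\item[(\textbf{H6})] $B:=P(\bS^0_{11})^{-1}S_{12}(\xi)Z(\xi)^{-1}S_{21}(\xi)P^{-1}$ does not depend on $\xi\neq0$, and is diagonal with positive diagonal entries.
\item[(\textbf{H7})] $f=(0,f^2)$, where $f^2$ is a quadratic form in $\n U$ with coefficients smooth in $U$.
\end{itemize}

We set $a:=PV^1$ and $u:=V^2$. A \emph{quadratic term} is an expression whose components are finite sums of components of
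\begin{equation}\label{eq:quad}
\kappa(V)\,\n V,\qquad \kappa(V)\,\n^2u,\qquad m(V)\,\n V\otimes\n V .
\end{equation}
Here and below, $m$ and $\kappa$ denote functions that are smooth near $0$, with $\kappa(0)=0$. Multiplying \eqref{E} by $S^0(U)^{-1}$ gives
\begin{equation}\label{eq:V}
\pt V+L(D)V=\cN,\qquad L(\xi):=(\bS^0)^{-1}\bigl(iS(\xi)+Y(\xi)\bigr),
\end{equation}
where $\cN$ is a quadratic term. The two block rows of \eqref{eq:V} read
\begin{equation}\label{eq:au}
\begin{cases}
\pt a+(h+v)\cdot\n a+A_1(D)u=F,\\
\pt u+M(D)\bigl(u+K(D)V\bigr)=G .
\end{cases}
\end{equation}
The matrices $h^\alpha:=H^\alpha(\overline U)$ and $v^\alpha:=H^\alpha(U)-h^\alpha$ are diagonal, so each component of $a$ solves a scalar transport equation. The symbols
\[
A_1(\xi):=iP(\bS^0_{11})^{-1}S_{12}(\xi),\quad M(\xi):=(\bS^0_{22})^{-1}Z(\xi),\quad K(\xi):=iZ(\xi)^{-1}\bigl(S_{21}(\xi)\ \ S_{22}(\xi)\bigr)
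\]
are homogeneous of degrees $1$, $2$ and $-1$. The term $G$ is the second block of $\cN$, and $F$ is a sum of terms $\kappa(V)\n u$. Hence $\cN$, $G$, $F$ \emph{and} $\n F$ are all quadratic terms.

\subsection{Shizuta--Kawashima condition}
As noted in \cite{Ado}, (\textbf{H6}) forces $S_{21}(\xi)$ to be injective for $\xi\ne0$. So no eigenvector of $(\bS^0)^{-1}S(\xi)$ has the form $(y^1,0)$, and this is the (SK) condition. We therefore omit (SK) from the statements. Injectivity also gives a quick proof of the classical decay estimate of \cite{SK} at bounded frequencies.

\begin{lem}\label{lem:decay}
For each $R>0$ there are $C,c>0$ such that $|e^{-tL(\xi)}|\le Ce^{-c|\xi|^2t}$ for $t\ge0$ and $|\xi|\le R$.
\end{lem}

\begin{proof}
For $0\le\lambda\le R$ and $|\omega|=1$, let $y=(y^1,y^2):\R_+\to\mathbb C^n$ solve
\[
\bS^0y'+\bigl(iS(\omega)+\lambda Y(\omega)\bigr)y=0 .
\]
The energy $E:=\langle\bS^0y,y\rangle$ satisfies $E'=-2\lambda\langle Z(\omega)y^2,y^2\rangle$. The number
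\[
\Gamma:=\int_0^1\langle Z(\omega)y^2,y^2\rangle\,d\tau
\]
depends continuously on $(\lambda,\omega,y(0))$. If $\Gamma=0$, then $y^2=0$ on $[0,1]$. The second row of the equation then gives $S_{21}(\omega)y^1=0$, so $y(0)=0$. This applies also when $\lambda=0$. By compactness and homogeneity, $\Gamma\ge cE(0)$ with $c>0$ independent of $\lambda$ and $\omega$.

Thus $E(1)=E(0)-2\lambda\Gamma\le e^{-2c\lambda}E(0)$. Since $E$ is nonincreasing, iteration gives $E(\tau)\le e^{2cR}e^{-2c\lambda\tau}E(0)$. Finally, $e^{-tL(\lambda\omega)}y(0)=y(\lambda t)$.
\end{proof}

\subsection{Parabolic mode}
The parabolic mode of \cite{ADglob,Ado} is $W:=u+K(D)V$. By (\textbf{H6}) we have $-A_1(D)K(D)V=Ba+A_0(D)u$, with $A_0$ homogeneous of degree $0$. Therefore \eqref{eq:V} and \eqref{eq:au} imply
\begin{equation}\label{eq:aW}
\begin{cases}
\pt a+(h+v)\cdot\n a+Ba=F-A_1(D)W-A_0(D)u,\\
\pt W+M(D)W=G+K(D)\cN-K(D)L(D)V .
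\end{cases}
\end{equation}

\subsection{Notations and main results}
Let $z_j:=\Dj z=\varphi(2^{-j}D)z$ be the homogeneous dyadic blocks of \cite[Chap.~2]{BCD}, with $\varphi$ radial and supported in $\{\frac34\le|\xi|\le\frac83\}$. The space $\BH spr$ consists of the tempered distributions $z=\sum_jz_j$ with $(2^{js}\|z_j\|_{L^p})_j\in\ell^r$. We write $L^\gamma_TX$ for $L^\gamma(0,T;X)$. The norm of $\widetilde L^\gamma_T\BH spr$ is the $\ell^r$ norm of $(2^{js}\|z_j\|_{L^\gamma_TL^p})_j$.

We use Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD} freely. For $q\le p$, and for $A$ homogeneous of degree $\theta$ and smooth away from $0$, they state that
\[
\|z_j\|_{L^p}\lesssim2^{j(\frac dq-\frac dp)}\|z_j\|_{L^q},\qquad \|A(D)z_j\|_{L^p}\lesssim2^{j\theta}\|z_j\|_{L^p},\qquad\|\n z_j\|_{L^p}\simeq2^j\|z_j\|_{L^p},
\]
with constants independent of $p$ and $q$.

An integer $N_0\ge0$, depending only on $d$ and the matrices of \eqref{E}, will be fixed in Proposition \ref{prop:high}. On a norm, the superscripts $\ell$ and $h$ restrict the indices to $j\le N_0+1$ and $j>N_0+1$ respectively. Following \cite{Ado}, set $z^\ell:=\sum_{j\le N_0}z_j$ and $z^H:=\sum_{j>N_0+2}z_j$, and define $\EE_p$ by the conditions
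\begin{gather*}
V^\ell\in\mathcal C_b(\R_+;\BH{\frac d2-1}21)\cap L^1(\R_+;\BH{\frac d2+1}21),\qquad V^{1,H}\in(\mathcal C_b\cap L^1)(\R_+;\BH{\frac dp+1}p1),\\
V^{2,H},W^H\in\mathcal C_b(\R_+;\BH{\frac dp}p1)\cap L^1(\R_+;\BH{\frac dp+2}p1),\qquad \pt V\in L^1(\R_+;\BH{\frac dp}p1).
\end{gather*}
The sizes of the data and of the solution are
\begin{align*}
\VV_{p,0}&:=\|V_0\|^\ell_{\BH{d/2-1}21}+\|V^1_0\|^h_{\BH{d/p+1}p1}+\|V^2_0\|^h_{\BH{d/p}p1},\\
\VV_p&:=\|V\|^\ell_{L^\infty\BH{d/2-1}21\cap L^1\BH{d/2+1}21}+\|V^1\|^h_{(L^\infty\cap L^1)\BH{d/p+1}p1}\\
&\qquad+\|(W,V^2)\|^h_{L^\infty\BH{d/p}p1\cap L^1\BH{d/p+2}p1}+\|\pt V\|_{L^1\BH{d/p}p1}.
\end{align*}
The main result is \cite[Theorem 2.1]{Ado}.

\begin{thm}\label{thm:1}
Assume \textup{(\textbf{H1})--(\textbf{H7})}. Let $2\le p_1\le p_2$, with
\begin{equation}\label{eq:range}
p_2<2d\quad\text{and}\quad p_2\le\min\Bigl(4,\frac{2d}{d-2}\Bigr).
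\end{equation}
There is $c_0>0$ with the following property. If $V_0^1\in\BH{d/p_1+1}{p_1}1$, $V_0^2\in\BH{d/p_1}{p_1}1$ and $\VV_{p_2,0}\le c_0$, then \eqref{eq:V} has a global solution $V\in\EE_{p_1}\cap\EE_{p_2}$ with data $V_0$. It is unique in $\EE_{p_2}$, and $\VV_{p_i}\lesssim\VV_{p_i,0}$ for $i=1,2$.
\end{thm}

The variant \cite[Theorem 2.2]{Ado} trades \eqref{eq:range} for a lower order assumption in $L^2$. Set
\begin{align*}
\LL_0&:=\|V_0\|_{\BH s2r}+\|V_0^1\|_{\BH{s+1}2r},\\
\LL_T&:=\|V\|_{\widetilde L^\infty_T\BH s2r}+\|V^1\|_{\widetilde L^\infty_T\BH{s+1}2r}+\|V^2\|_{\widetilde L^1_T\BH{s+2}2r}+\|V^1\|^\ell_{\widetilde L^1_T\BH{s+2}2r}+\|V^1\|^h_{\widetilde L^1_T\BH{s+1}2r}.
\end{align*}

\begin{thm}\label{thm:2}
Assume \textup{(\textbf{H1})--(\textbf{H7})}. Let $2\le p_1\le p_2<\infty$ and $r\in[1,\infty]$, and suppose that
\begin{equation}\label{eq:sr}
-\min\Bigl(1,\frac d{p_2}\Bigr)<s<\frac d2-1\qquad\text{or}\qquad(s,r)=\Bigl(\frac d2-1,1\Bigr).
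\end{equation}
There is $c_0>0$ such that, if $\VV_{p_1,0}<\infty$ and $\LL_0+\VV_{p_2,0}\le c_0$, then \eqref{eq:V} has a global solution $V\in\EE_{p_1}\cap\EE_{p_2}$ with data $V_0$, and
\[
\LL_\infty+\VV_{p_i}\lesssim\LL_0+\VV_{p_i,0}\qquad(i=1,2).
\]
The pair $(V,V^1)$ is continuous in time with values in $\BH s2r\times\BH{s+1}2r$ (weak-$*$ continuous if $r=\infty$). If $p_2<2d$, the solution is unique in $\EE_{p_2}$.
\end{thm}

\begin{rmq}
The hypotheses are checked for the Navier--Stokes--Fourier system in \cite[Section 6]{Ado}. In that case $f$ contains the viscous heating. We keep $f$ throughout, including in the proof of uniqueness and in that of Theorem \ref{thm:2}.
\end{rmq}

\section{A priori estimates for Theorem \ref{thm:1}}

Let $2\le p_1\le p_2<\infty$. For a parameter $\eta\in[0,1]$, we combine the two exponents in one norm:
\[
|z|_j:=2^{jd/p_2}\|z\|_{L^{p_2}}+\eta\,2^{jd/p_1}\|z\|_{L^{p_1}},\qquad\|z\|_\sigma:=\sum_{j\in\mathbb Z}2^{j\sigma}|z_j|_j .
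\]
The corresponding space is denoted by $\B^\sigma$. \emph{No constant or smallness threshold below depends on $\eta$ or on the time $T$.} We have
\[
\|z_j\|_{L^\infty}\lesssim|z_j|_j\lesssim2^{jd/2}\|z_j\|_{L^2},\qquad\|\n z\|_\sigma\simeq\|z\|_{\sigma+1},\qquad\|z\|_\sigma^2\le\|z\|_{\sigma-1}\|z\|_{\sigma+1}.
\]
Define
\begin{gather*}
\cE(V):=\|V\|_{-1}+\|a\|_1+\|u\|_0,\qquad\cD(V):=\|V\|_1+\|u\|_2,\\
X_T=X_T(V):=\|\cE(V)\|_{L^\infty(0,T)}+\|\cD(V)\|_{L^1(0,T)}.
\end{gather*}
By interpolation,
\begin{equation}\label{eq:interp}
\|V\|_0\lesssim\cE(V),\qquad\|V\|_0^2+\|V\|_1^2\lesssim\cE(V)\cD(V).
\end{equation}
A \emph{solution on $[0,T]$} means a solution of \eqref{eq:V} that is continuous in time for the norm $\cE$ and has $X_T<\infty$.

\begin{lem}\label{lem:Q}
Let $Q$ be a quadratic term. Let $\cE(V),\cE(V_*)$ be small and $\cD(V),\cD(V_*)$ be finite. Write $\delta V:=V-V_*$, $\delta Q:=Q(V)-Q(V_*)$, and so on.
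\begin{enumerate}
\item[(i)] $\|Q(V)\|_0\lesssim\cE(V)\cD(V)$.
\item[(ii)] Under \eqref{eq:range}, $\|Q(V)\|_{\BH{d/2-1}21}\lesssim\cE(V)\cD(V)$.
\item[(iii)] If $p_2<2d$, then
\[
\|\delta Q\|_{-1}\lesssim\|V\|_0\|\delta u\|_1+\bigl(\|(V,V_*)\|_0+\|(V,V_*)\|_1\bigr)\|\delta V\|_0 .
\]
In particular, taking $V_*=0$, we have $\|Q(V)\|_{-1}\lesssim\cE(V)\cD(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=0$, or $\sigma=-1$ and $p_2<2d$. By \eqref{eq:prod} and Lemma \ref{lem:comp}, multiplication by a smooth function of $(V,V_*)$ is bounded for $\|\cdot\|_\sigma$. Taylor's formula then gives $\|\kappa(V)\|_\sigma\lesssim\|V\|_\sigma$ and $\|\delta m\|_0\lesssim\|\delta V\|_0$.

View each expression in \eqref{eq:quad} as a product whose first factor is $\kappa(V)$ or $m(V)\n V$. Then \eqref{eq:prod} and \eqref{eq:prod2} bound the left-hand sides of (i) and (ii) by a multiple of
\[
\bigl(\|V\|_{-1}+\|V\|_0\bigr)\bigl(\|V\|_1+\|u\|_2\bigr)+\|V\|_0^2+\|V\|_1^2,
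\]
and \eqref{eq:interp} applies. Next, $\delta Q$ is a sum of terms
\begin{gather*}
\kappa(V)\n\delta V,\qquad\delta\kappa\,\n V_*,\qquad\kappa(V)\n^2\delta u,\qquad\delta\kappa\,\n^2u_*,\\
m(V)\n(V,V_*)\otimes\n\delta V,\qquad\delta m\,\n V_*\otimes\n V_* .
\end{gather*}
To get (iii), apply \eqref{eq:prod} with the last factor in $\B^{-1}$ and the others in $\B^0$.
\end{proof}

In the rest of this section, $V$ is a solution on $[0,T]$ with $X_T$ small.

\subsection{High frequencies analysis}
Let $R_j$ be the transport remainder of Lemma \ref{lem:transport}, summed over the components of $a$. Set
\begin{align*}
I_j&:=2^j\|a_j\|_{L^\infty_TL^p}+2^j\|a_j\|_{L^1_TL^p}+\|u_j\|_{L^\infty_TL^p}+2^{2j}\|u_j\|_{L^1_TL^p},\\
J_j&:=2^j\|a_j(0)\|_{L^p}+\|u_j(0)\|_{L^p}+\|(\cN_j,\n F_j)\|_{L^1_TL^p}+2^j\|R_j\|_{L^1_TL^p}.
\end{align*}

\begin{propo}\label{prop:high}
There is $N_0\ge0$, depending only on $d$ and the matrices of \eqref{E}, such that $I_j\lesssim J_j$ for all $j>N_0+1$ and all $p\in[2,\infty)$ for which $I_j$ is finite.
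\end{propo}

\begin{proof}
Let $j\ge0$ and $w_j:=\|W_j\|_{L^\infty_TL^p}+2^{2j}\|W_j\|_{L^1_TL^p}$. The second order part of $L(D)$ acts only on $u$, so $\|L(D)V_j\|_{L^1_TL^p}\lesssim I_j$. Since $K$ has degree $-1$, Lemma \ref{lem:heat} and the second equation of \eqref{eq:aW} give
\[
w_j\lesssim J_j+2^{-j}I_j .
\]
Inequality \eqref{eq:trans}, applied to each component of the first equation, gives
\[
2^j\|a_j\|_{L^\infty_TL^p}+2^j\|a_j\|_{L^1_TL^p}\lesssim J_j+w_j+2^j\|u_j\|_{L^1_TL^p}\lesssim J_j+2^{-j}I_j .
\]
Finally, $u=W-K(D)V$ gives
\[
\|u_j\|_{L^\infty_TL^p}+2^{2j}\|u_j\|_{L^1_TL^p}\lesssim w_j+2^j\|a_j\|_{L^1_TL^p}+2^{-j}I_j .
\]
Hence $I_j\le C_0(J_j+2^{-j}I_j)$, with $C_0$ independent of $p$. Choose $N_0$ so that $2^{N_0}\ge C_0$.
\end{proof}

Take $p=p_i$, multiply by $2^{jd/p_i}$ (and by $\eta$ when $i=1$), and sum. Lemma \ref{lem:Q}(i), the bound \eqref{eq:comm} and $\|v\|_1\lesssim\|V\|_1$ show that the high frequency part of $X_T$ satisfies
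\begin{equation}\label{eq:Xh}
X_T^h\lesssim\cE(V_0)+X_T^2 .
\end{equation}

\subsection{Low frequencies analysis}

\begin{propo}\label{prop:low}
Let $j\le N_0+1$, $V_j(0)\in L^2$ and $\cN_j\in L^1_TL^2$. Then $V_j\in\mathcal C([0,T];L^2)$ and
\[
\|V_j\|_{L^\infty_TL^2}+2^{2j}\|V_j\|_{L^1_TL^2}\lesssim\|V_j(0)\|_{L^2}+\|\cN_j\|_{L^1_TL^2}.
\]
\end{propo}

\begin{proof}
The operator $L(D)$ is bounded on the Banach space of $L^{p_2}$ functions with spectrum in $2^j\operatorname{supp}\varphi$. In that space,
\[
V_j(t)=e^{-tL(D)}V_j(0)+\int_0^te^{-(t-\tau)L(D)}\cN_j(\tau)\,d\tau .
\]
The right-hand side belongs to $\mathcal C([0,T];L^2)$. Plancherel's theorem and Lemma \ref{lem:decay} give the bound.
\end{proof}

Assume \eqref{eq:range}. Multiply this bound by $2^{j(d/2-1)}$, sum, and use Lemma \ref{lem:Q}(ii). The resulting sum controls the low frequency part of $X_T$, by Bernstein's inequality. Adding \eqref{eq:Xh}, we find $C_1\ge1$ such that
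\begin{equation}\label{eq:apriori}
X_T+\|V\|^\ell_{\widetilde L^\infty_T\BH{d/2-1}21\cap L^1_T\BH{d/2+1}21}\le C_1(\varepsilon+X_T^2),\qquad\varepsilon:=\cE(V_0)+\|V_0\|^\ell_{\BH{d/2-1}21}.
\end{equation}

\section{Proof of Theorem \ref{thm:1}}

Existence and uniqueness both rest on the following statement.

\begin{propo}\label{prop:local}
Let $p_2<2d$. There are $T_0,\rho_0\in(0,1]$ and $C_2\ge1$ with the following property. If $T\le T_0$ and $2C_2\cE(V_0)\le\rho\le\rho_0$, there is exactly one solution on $[0,T]$ with data $V_0$ and $X_T\le\rho$.
\end{propo}

\begin{proof}
Let $\cK$ be the set of measurable $V$ with $X_T(V)\le\rho$. For $V\in\cK$, compute $v$, $F$ and $G$ from $V$. Define $V'=\Phi(V)$ by solving in turn, with data $V_0$,
\begin{equation}\label{eq:Phi}
\begin{cases}
\pt u'+M(D)u'=G-M(D)K(D)V,\\
\pt a'+(h+v)\cdot\n a'=F-A_1(D)u' .
\end{cases}
\end{equation}

\emph{Step 1: $\Phi$ preserves $\cK$.} Put $\mu:=\cE(V_0)+(\sqrt T+\rho)\rho$. By Lemma \ref{lem:Q}, the terms $G$, $F$ and $\n F$ are $O(\rho^2)$ in $L^1_T(\B^{-1}\cap\B^0)$. Since $MK$ has degree $1$, \eqref{eq:interp} shows that $M(D)K(D)V$ is $O(\sqrt T\rho)$ in the same space. Moreover $\|v\|_{L^1_T\B^1}\lesssim\rho$. By Lemmas \ref{lem:heat} and \ref{lem:transport}, System \eqref{eq:Phi} is uniquely solvable and
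\begin{equation}\label{eq:strong}
\|u'\|_{L^\infty_T(\B^{-1}\cap\B^0)}+\|u'\|_{L^1_T(\B^1\cap\B^2)}+\|a'\|_{L^\infty_T(\B^0\cap\B^1)}\lesssim\mu .
\end{equation}
The second equation and \eqref{eq:prod} then give $\|\pt a'\|_{L^1_T\B^{-1}}\lesssim\mu$. So $V'$ is continuous for $\cE$ and, as $T\le1$, we have $X_T(V')\le C_2\mu$. This is at most $\rho$ provided that $C_2(\sqrt{T_0}+\rho_0)\le\frac12$.

\emph{Step 2: $\Phi$ is a contraction.} We use the weaker norm
\[
\FF(V):=\|a\|_{L^\infty_T\B^0}+\|u\|_{L^\infty_T\B^{-1}}+\|u\|_{L^1_T\B^1},
\]
which controls $\|V\|_{L^2_T\B^0}$. By Fatou's lemma, $\cK$ is complete for $\FF$. For $V,V_*\in\cK$, the differences have zero data and solve
\[
\begin{cases}
\pt\delta u'+M(D)\delta u'=\delta G-M(D)K(D)\delta V,\\
\pt\delta a'+(h+v)\cdot\n\delta a'=\delta F-\delta v\cdot\n a'_*-A_1(D)\delta u' .
\end{cases}
\]
Lemma \ref{lem:Q}(iii), applied to $G$ and $\n F$, gives $\|\delta G\|_{L^1_T\B^{-1}}+\|\delta F\|_{L^1_T\B^0}\lesssim\rho\,\FF(\delta V)$. Also
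\begin{gather*}
\|M(D)K(D)\delta V\|_{L^1_T\B^{-1}}\lesssim\sqrt T\,\FF(\delta V),\\
\|\delta v\cdot\n a_*'\|_{L^1_T\B^0}\lesssim\|\delta V\|_{L^2_T\B^0}\|a'_*\|_{L^2_T\B^1}\lesssim\rho\,\FF(\delta V).
\end{gather*}
After enlarging $C_2$, Lemmas \ref{lem:heat} and \ref{lem:transport} yield $\FF(\delta V')\le C_2(\sqrt T+\rho)\FF(\delta V)$. We fix $T_0$ and $\rho_0$ as in Step 1. Then $\Phi$ has a unique fixed point in $\cK$. Its fixed points are exactly the solutions that lie in $\cK$ and have data $V_0$.
\end{proof}

We take $\rho_0$ so small that \eqref{eq:apriori} holds whenever $X_T\le\rho_0$.

\subsection{Existence}\label{sec:exist}
We may assume $V_0\ne0$. Choose
\[
\eta:=\min(1,\VV_{p_2,0}/\VV_{p_1,0}).
\]
Then $\varepsilon\lesssim\VV_{p_2,0}+\eta\VV_{p_1,0}\le2\VV_{p_2,0}$. For small $c_0$ we thus have $6C_1C_2\varepsilon\le\rho_0$ and $(6C_1C_2)^2\varepsilon\le1$.

Suppose that we have a solution on $[0,T]$ with $X_T\le2C_1\varepsilon$; initially we take $T=0$, where $\cE(V_0)\le\varepsilon$. Proposition \ref{prop:local}, with data $V(T)$ and $\rho=4C_1C_2\varepsilon$, extends it to $[0,T+T_0]$ with $X_{T+T_0}\le6C_1C_2\varepsilon$. Then \eqref{eq:apriori} improves this to $X_{T+T_0}\le2C_1\varepsilon$. By induction the solution is global, and the left-hand side of \eqref{eq:apriori} never exceeds $2C_1\varepsilon$.

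The definition of $W$, Equation \eqref{eq:V} and Lemma \ref{lem:Q}(i) give $\|W\|_0\lesssim\cE(V)$ and $\|W\|_2+\|\pt V\|_0\lesssim\cD(V)$. Hence
\[
\VV_{p_2}+\eta\VV_{p_1}\lesssim\varepsilon\lesssim\VV_{p_2,0}.
\]
It follows that $\VV_{p_1}\lesssim\max(\VV_{p_2,0},\VV_{p_1,0})\lesssim\VV_{p_1,0}$, by Bernstein's inequality. The continuity of $V^\ell$ in $\BH{d/2-1}21$ follows from that of its blocks and from the $\widetilde L^\infty$ bound in \eqref{eq:apriori}. Since $V$ is continuous for $\cE$ and $\eta>0$, we conclude that $V\in\EE_{p_1}\cap\EE_{p_2}$.

\subsection{Uniqueness}\label{sec:uniq}
Now take $\eta=0$, which can only decrease the norms of $V$. Let $V_*\in\EE_{p_2}$ solve \eqref{eq:V} with the same data. Its blocks of indices $N_0+1$ and $N_0+2$ are continuous in $L^{p_2}$, because $\pt V_*\in L^1\B^0$. The other blocks are covered by the definition of $\EE_{p_2}$. So $V_*$ is a solution on every $[0,T]$ in our sense.

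Suppose that $V=V_*$ on $[0,t_0]$. As $\tau\to0$, the $X$ norms of both solutions on $[t_0,t_0+\tau]$ tend to $\cE(V(t_0))\le\rho_0/(2C_2)$. For small $\tau$ they are therefore at most $\rho_0$, and Proposition \ref{prop:local} gives $V=V_*$ on $[t_0,t_0+\tau]$. By continuity, $V=V_*$ on $\R_+$. This proves Theorem \ref{thm:1}.\qed

\section{Proof of Theorem \ref{thm:2}}

We keep the same scheme and replace $X_T$ by $\Lambda_T:=X_T+\LL_T$. Write $[z]_{\gamma,\sigma}$ for the norm of $z$ in $\widetilde L^\gamma_T\BH{s+\sigma}2r$. By \eqref{eq:interp} and interpolation in time on each block,
\[
\|V\|_{L^\infty_T\B^0}+\|V\|_{L^2_T(\B^0\cap\B^1)}+[V]_{2,1}+[u]_{1,2}\lesssim\Lambda_T .
\]
Condition \eqref{eq:sr} gives
\begin{equation}\label{eq:emb}
\|z\|^\ell_{\widetilde L^\gamma_T\BH{d/2-1+\sigma}21}\lesssim[z]_{\gamma,\sigma},\qquad\text{hence}\qquad\|z\|_{L^1_T\B^{-1}}\lesssim[z]_{1,0}+\|z\|_{L^1_T\B^0}.
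\end{equation}

\smallskip\noindent\textbf{Step 1: A priori estimate.}
Take $p=2$ in \eqref{eq:blockprod}, \eqref{eq:blockcomp} and \eqref{eq:blockcomm}. Apply H\"older's inequality in time, and then Young's inequality in $\ell^r$, which is allowed because $s+d/p_2>0$ and $s+1>0$. We obtain $[\kappa(V)]_{2,1}\lesssim[V]_{2,1}$ and
\begin{gather}
[yz]_{\gamma,0}\lesssim\|y\|_{L^{\gamma_1}_T\B^0}[z]_{\gamma_2,0}+[y]_{\gamma_3,\theta}\|z\|_{L^{\gamma_4}_T\B^{-\theta}},\label{eq:CLprod}\\
\bigl\|\bigl(2^{j(s+1)}\|R_j\|_{L^1_TL^2}\bigr)_j\bigr\|_{\ell^r}\lesssim\|v\|_{L^2_T\B^1}[a]_{2,1}+[v]_{2,1}\|a\|_{L^2_T\B^1},\label{eq:CLcomm}
\end{gather}
where $\theta\in\{0,1\}$ and $\frac1\gamma=\frac1{\gamma_1}+\frac1{\gamma_2}=\frac1{\gamma_3}+\frac1{\gamma_4}$.

Let $\Lambda_T$ be small. Use \eqref{eq:CLprod} with $y=\kappa(V)$, $\theta=1$, and $(\gamma_1,\dots,\gamma_4)$ equal in turn to $(2,2,2,2)$, $(\infty,1,2,2)$ and $(\infty,2,2,\infty)$. This gives
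\[
[\kappa(V)\n V]_{1,0}+[\kappa(V)\n^2u]_{1,0}+[\kappa(V)\n V]_{2,0}\lesssim\Lambda_T^2 .
\]
In particular $[m(V)\n V]_{2,0}\lesssim\Lambda_T$. One more use of \eqref{eq:CLprod}, with $y=m(V)\n V$, $\theta=0$ and all $\gamma_i=2$, treats the last expression in \eqref{eq:quad}. So every quadratic term satisfies
\begin{equation}\label{eq:CLQ}
[Q(V)]_{1,0}\lesssim\Lambda_T^2 .
\end{equation}
If $V$ is a solution, multiply the bounds of Propositions \ref{prop:high} (with $p=2$) and \ref{prop:low} by $2^{js}$ and take $\ell^r$ norms. This gives $\LL_T\lesssim\LL_0+\Lambda_T^2$. With \eqref{eq:Xh} and \eqref{eq:emb}, we get
\begin{equation}\label{eq:apriori2}
\Lambda_T\lesssim\varepsilon+\Lambda_T^2,\qquad\text{where now }\varepsilon:=\cE(V_0)+\LL_0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: An invariant set.}
Let $T\le1$, $\cK:=\{\Lambda_T\le\rho\}$ and $\mu:=\varepsilon+(\sqrt T+\rho)\rho$. Define $\Phi$ by \eqref{eq:Phi}. In the proof of \eqref{eq:strong}, the condition $p_2<2d$ was needed only to bound $G$ in $L^1_T\B^{-1}$. That bound now follows from \eqref{eq:emb}, \eqref{eq:CLQ} and Lemma \ref{lem:Q}(i), so \eqref{eq:strong} still holds.

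Since $[M(D)K(D)V]_{1,0}\lesssim\sqrt T\,[V]_{2,1}$, Lemma \ref{lem:heat} gives $[u']_{\infty,0}+[u']_{1,2}\lesssim\mu$. Next, \eqref{eq:trans}, together with \eqref{eq:CLcomm} for $a'$ and \eqref{eq:CLQ} for $\n F$, gives
\[
[a']_{\infty,1}\lesssim\mu+\rho\,[a']_{\infty,1}.
\]
We absorb the last term on the smooth approximations from the proof of Lemma \ref{lem:transport}, for which it is finite, and obtain $[a']_{\infty,1}\lesssim\mu$ in the limit.

The equation for $a'$, with \eqref{eq:CLprod} and \eqref{eq:prod} applied to $v\cdot\n a'$, now yields $[\pt a']_{1,0}+\|\pt a'\|_{L^1_T\B^0}\lesssim\mu$. By \eqref{eq:emb} and integration in time, $V'$ is continuous for $\cE$ and $\Lambda_T(V')\lesssim\mu$. Hence $\Phi(\cK)\subset\cK$ for $T\le T_0$ and $2C_2\varepsilon\le\rho\le\rho_0$, with new constants $T_0,C_2,\rho_0$.

\smallskip\noindent\textbf{Step 3: A fixed point.}
Regard $\cK$ as a subset of $L^2((0,T)\times\R^d;e^{-|x|}dt\,dx)$. It is convex, bounded in $L^\infty$, and closed by Fatou's lemma. For $V'\in\Phi(\cK)$, both $\pt V'$ and $\n V'$ are bounded in $L^1_TL^\infty$. Rellich's theorem and the $L^\infty$ bound show that $\Phi(\cK)$ is relatively compact.

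To prove that $\Phi$ is continuous, let $V^{(\nu)}\to V$ in $\cK$. For fixed $J$, the sums $\sum_{j\le J}\n V^{(\nu)}_j$ converge in $L^2_{\rm loc}([0,T]\times\R^d)$. The tails $\sum_{j>J}\n V_j^{(\nu)}$ are $O(2^{-Jd/p_2})$ in $L^2_TL^{p_2}$, uniformly in $\nu$. Therefore $\n V^{(\nu)}\to\n V$ in $L^2_{\rm loc}$. Writing
\[
\kappa(V)\n^2u=\n\bigl(\kappa(V)\n u\bigr)-\n(\kappa(V))\otimes\n u,
\]
we see that every quadratic term converges in the sense of distributions. The gradients also converge along any convergent subsequence of $\Phi(V^{(\nu)})$. So each limit point of $\Phi(V^{(\nu)})$ is a weak solution of \eqref{eq:Phi} with data $V_0$, and must equal $\Phi(V)$. Thus $\Phi$ is continuous, and Schauder's theorem provides a solution on $[0,T_0]$ with $\Lambda_{T_0}\le\rho$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
Take $\eta:=\min\bigl(1,(\LL_0+\VV_{p_2,0})/(\LL_0+\VV_{p_1,0})\bigr)$. The induction of Section \ref{sec:exist}, based on Step 3 and \eqref{eq:apriori2}, gives a global solution with $\Lambda_\infty\lesssim\varepsilon\lesssim\LL_0+\VV_{p_2,0}$. In view of \eqref{eq:emb}, the stated bounds and the membership in $\EE_{p_i}$ follow as in that section. Each block of $V$ is continuous in $L^2$, so the $\widetilde L^\infty$ bounds give the asserted continuity. Finally, Section \ref{sec:uniq} applies whenever $p_2<2d$.\qed

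\appendix

\section{Some inequalities}\label{app}

Throughout, $2\le p<\infty$. Each term on the right of \eqref{eq:blockprod}, \eqref{eq:blockcomp} and \eqref{eq:blockcomm} contains exactly one $L^p$ norm. We may therefore add the case $p=p_2$ to $\eta$ times the case $p=p_1$, and the constants do not depend on $\eta$.

For $k\le l$, the function $\Dj(y_kz_l)$ vanishes unless $j\le l+2$. For $k\le l-3$, it vanishes unless $|j-l|\le2$.

\begin{lem}\label{lem:prod}
Let $y,z\in\B^0$ and $\theta\in\{0,1\}$. Then
\begin{equation}\label{eq:blockprod}
\|\Dj(yz)\|_{L^p}\lesssim\sum_{l\ge j-2}2^{(j-l)d/p_2}\bigl(\|y\|_0\|z_l\|_{L^p}+2^{l\theta}\|z\|_{-\theta}\|y_l\|_{L^p}\bigr).
\end{equation}
If $\sigma=0$, or if $\sigma=-1$ and $p_2<2d$, then
\begin{equation}\label{eq:prod}
\|yz\|_\sigma\lesssim\|y\|_0\|z\|_\sigma .
\end{equation}
Under \eqref{eq:range},
\begin{equation}\label{eq:prod2}
\|yz\|_{\BH{d/2-1}21}\lesssim\|y\|_{-1}\|z\|_0+\|y\|_0\|z\|_{-1}.
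\end{equation}
\end{lem}

\begin{proof}
The series $yz=\sum_{k,l}y_kz_l$ converges absolutely in $L^\infty$. For $k\le l$ we have
\[
\|\Dj(y_kz_l)\|_{L^p}\lesssim2^{(j-l)d/p_2}|y_k|_k\|z_l\|_{L^p}.
\]
Indeed, if $k\le l-3$, then only $|j-l|\le2$ matters and we put $y_k$ in $L^\infty$. Otherwise, Bernstein's and H\"older's inequalities give the bound $2^{jd/p_2}\|y_k\|_{L^{p_2}}\|z_l\|_{L^p}$. The same holds with $y$ and $z$ exchanged, and $\sum_{k\le l}|z_k|_k\le2^{l\theta}\|z\|_{-\theta}$. This proves \eqref{eq:blockprod}.

To get \eqref{eq:prod}, take $\theta=-\sigma$, multiply by $2^{j(\sigma+d/p_i)}$ and sum, using $\sigma+d/p_i+d/p_2>0$.

For \eqref{eq:prod2}, let $\bar p:=\max(p_2,d)$ and $\frac1q:=\frac1{\bar p}+\frac1{p_2}$, so that $q\ge1$. Condition \eqref{eq:range} says exactly that $q<d$ and $q\le2$. For $k\le l$, therefore,
\begin{align*}
\|y_kz_l\|_{\BH{d/2-1}21}&\lesssim\sum_{j\le l+2}2^{j(\frac dq-1)}\|y_kz_l\|_{L^q}\lesssim2^{l(\frac dq-1)}\|y_k\|_{L^{\bar p}}\|z_l\|_{L^{p_2}}\\
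&\lesssim2^{(l-k)(\frac d{\bar p}-1)}\,2^{-k}|y_k|_k|z_l|_l\le2^{-k}|y_k|_k|z_l|_l .
\end{align*}
Sum over $k\le l$, and exchange $y$ and $z$ for the remaining pairs.
\end{proof}

\begin{lem}\label{lem:comp}
Let $z$ be vector-valued, with $\|z\|_0$ small. For each integer $\nu\ge0$,
\begin{equation}\label{eq:blockcomp}
\|\Dj\kappa(z)\|_{L^p}\lesssim\sum_l\min\bigl(1,2^{\nu(l-j)}\bigr)\|z_l\|_{L^p}.
\end{equation}
In particular, $\|\kappa(z)\|_\sigma\lesssim\|z\|_\sigma$ for $\sigma\in\{0,1\}$.
\end{lem}

\begin{proof}
We use Meyer's telescoping series (see \cite[Theorem 2.61]{BCD}), which converges uniformly:
\[
\kappa(z)=\sum_lb_lz_l,\qquad b_l:=\int_0^1\kappa'\Bigl(\sum_{k<l}z_k+\tau z_l\Bigr)d\tau .
\]
The chain rule gives $\|\n^\nu b_l\|_{L^\infty}\lesssim2^{l\nu}$, so $\|\n^\nu(b_lz_l)\|_{L^p}\lesssim2^{l\nu}\|z_l\|_{L^p}$ for every $\nu\ge0$. Bernstein's inequality yields \eqref{eq:blockcomp}. For the last assertion, take $\nu>d/2+1$ and sum.
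\end{proof}

\begin{lem}\label{lem:heat}
If $\pt z+M(D)z=g$, then, with a constant independent of $p$,
\[
\|z_j\|_{L^\infty_TL^p}+2^{2j}\|z_j\|_{L^1_TL^p}\lesssim\|z_j(0)\|_{L^p}+\|g_j\|_{L^1_TL^p}.
\]
In particular, for $\sigma\le0$, data $z(0)\in\B^\sigma$ and $g\in L^1_T\B^\sigma$ give a unique solution in $\mathcal C([0,T];\B^\sigma)\cap L^1_T\B^{\sigma+2}$, with the corresponding bound.
\end{lem}

\begin{proof}
The matrix $M(\xi)$ is self-adjoint and positive definite for the scalar product defined by $\bS^0_{22}$. Hence $|e^{-tM(\xi)}|\le Ce^{-ct|\xi|^2}$. From
\[
\partial_\xi e^{-tM}=-\int_0^te^{-(t-\tau)M}(\partial_\xi M)e^{-\tau M}\,d\tau
\]
and induction, each $\xi$-derivative of $e^{-tM}$ decays exponentially in $t$, uniformly on a fixed annulus. Let $\widetilde\varphi\in\mathcal C_c^\infty(\R^d\setminus\{0\})$ equal $1$ near $\operatorname{supp}\varphi$. Integration by parts shows that $\|\mathcal F^{-1}(\widetilde\varphi e^{-tM})\|_{L^1}\le Ce^{-c't}$. By scaling and Young's inequality, $\|e^{-tM(D)}z_j\|_{L^p}\le Ce^{-c'2^{2j}t}\|z_j\|_{L^p}$. Duhamel's formula on each block now gives both assertions.
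\end{proof}

\begin{lem}\label{lem:transport}
Let $h\in\R^d$, $b\ge0$, $v\in L^\infty_T\B^0\cap L^1_T\B^1$, $g\in L^1_T\B^0$ and $\sigma\in\{0,1\}$. Suppose that $z\in L^\infty_T(\B^0\cap\B^1)$ solves the scalar equation
\[
\pt z+(h+v)\cdot\n z+bz=g,
\]
and put $R_j:=|[v\cdot\n,\Dj]z|+|z_j\dig v|$. Then
\begin{gather}
\|R_j\|_{L^p}\lesssim\|v\|_1\sum_{|l-j|\le2}\|z_l\|_{L^p}+\|z\|_\sigma\sum_{k\ge j-4}2^{k(1-\sigma)}\|v_k\|_{L^p},\label{eq:blockcomm}\\
\sum_j2^{j\sigma}|R_j|_j\lesssim\|v\|_1\|z\|_\sigma,\label{eq:comm}
\end{gather}
and, whenever $z_j\in L^\infty_TL^p$,
\begin{equation}\label{eq:trans}
\|z_j(t)\|_{L^p}+b\int_0^t\|z_j\|_{L^p}\le\|z_j(0)\|_{L^p}+\int_0^t\bigl(\|g_j\|_{L^p}+\|R_j\|_{L^p}\bigr).
\end{equation}
If $\|v\|_{L^1_T\B^1}$ is small, then
\begin{equation}\label{eq:trans2}
\sum_j2^{j\sigma}\sup_{[0,T]}|z_j|_j\lesssim\|z(0)\|_\sigma+\|g\|_{L^1_T\B^\sigma}.
\end{equation}
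In that case, for any $z(0)\in\B^0\cap\B^1$ and $g\in L^1_T(\B^0\cap\B^1)$ there is a unique such solution, and it belongs to $\mathcal C([0,T];\B^0\cap\B^1)$.
\end{lem}

\begin{proof}
Expand the commutator as the sum of the terms $c_{kl}:=[v_k\cdot\n,\Dj]z_l$. If $k\le l-3$, then $c_{kl}=0$ unless $|j-l|\le2$. Writing $\Dj$ as a convolution and applying the mean value theorem to $v_k$, we get
\[
\|c_{kl}\|_{L^p}\lesssim2^{-j}\|\n v_k\|_{L^\infty}\|\n z_l\|_{L^p}\lesssim2^k|v_k|_k\|z_l\|_{L^p}.
\]
If $l\le k+2$, then $c_{kl}=0$ unless $j\le k+4$, and $\|c_{kl}\|_{L^p}\lesssim\|v_k\|_{L^p}2^l|z_l|_l$. Since $\sum_{l\le k+2}2^l|z_l|_l\lesssim2^{k(1-\sigma)}\|z\|_\sigma$ and $\|\dig v\|_{L^\infty}\lesssim\|v\|_1$, this proves \eqref{eq:blockcomm}. Summation gives \eqref{eq:comm}.

To get \eqref{eq:trans}, apply $\Dj$ to the equation, multiply by $|z_j|^{p-2}z_j$ and integrate by parts. Summing \eqref{eq:trans} and using \eqref{eq:comm} gives \eqref{eq:trans2} with the extra term $C\|v\|_{L^1_T\B^1}\|z\|_{L^\infty_T\B^\sigma}$, which is finite and can be absorbed. Uniqueness follows.

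For existence, keep only the blocks $|j|\le\nu$ of $v$, $g$ and $z(0)$. The method of characteristics gives a solution $z^{(\nu)}$. Its space derivatives of all orders lie in $L^\infty_TL^p$, for each $p$ such that the blocks of $z(0)$ lie in $L^p$ and those of $g$ in $L^1_TL^p$. So \eqref{eq:trans2} applies, uniformly in $\nu$. A subsequence converges weak-$*$ in $L^\infty_TW^{1,\infty}$, while the truncations of $v$ and $g$ converge in $L^1_TL^\infty$. The limit $z$ solves the problem, and it satisfies \eqref{eq:trans2} by lower semicontinuity. Its blocks are continuous in time because $\pt z\in L^1_T\B^0$. Then \eqref{eq:trans2} gives continuity in $\B^0\cap\B^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ado} J.-P. Adogbo. Global existence for viscous systems of conservation laws in $L^p$ framework. arXiv:2610.03011, 2026.

\bibitem{ADglob} J.-P. Adogbo and R. Danchin. Global existence for multi-dimensional partially diffusive systems. \emph{J. Differential Equations}, 445:113596, 2025.

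\bibitem{ADloc} J.-P. Adogbo and R. Danchin. Local well-posedness in the critical regularity setting for hyperbolic systems with partial diffusion. \emph{Adv. Differential Equations}, 31:161--218, 2026.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BZ} K. Beauchard and E. Zuazua. Large time asymptotics for partially dissipative hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 199:177--227, 2011.

\bibitem{CD} F. Charve and R. Danchin. A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework. \emph{Arch. Ration. Mech. Anal.}, 198:233--271, 2010.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang. Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity. \emph{Comm. Pure Appl. Math.}, 63:1173--1224, 2010.

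\bibitem{CBD} T. Crin-Barat and R. Danchin. Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit. \emph{Math. Ann.}, 386:2159--2206, 2023.

\bibitem{Dan} R. Danchin. Fourier analysis methods for the compressible Navier--Stokes equations. arXiv:1507.02637, 2015.

\bibitem{DH} R. Danchin and L. He. The incompressible limit in $L^p$ type critical spaces. arXiv:1409.7323, 2014.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang. Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space. arXiv:2509.17005, 2025.

\bibitem{Har} A. Haraux. Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \emph{Portugal. Math.}, 46:245--258, 1989.

\bibitem{Has} B. Haspot. Existence of global strong solutions in critical spaces for barotropic viscous fluids. \emph{Arch. Ration. Mech. Anal.}, 202:427--460, 2011.

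\bibitem{Hoff} D. Hoff. Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow. \emph{SIAM J. Math. Anal.}, 37:1742--1760, 2006.

\bibitem{Kaw} S. Kawashima. \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. PhD thesis, Kyoto University, 1983.

\bibitem{Maj} A. Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.}, 14:249--275, 1985.

\end{thebibliography}

\end{document}
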